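\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\kp}{kp}
\newcommand{\sm}{\setminus}

\title{An in-degree version of the quasi-kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasi-kernel of a digraph is an independent set $Q$ that lies at distance at most two from every vertex. The \textit{small} and \textit{large quasi-kernel conjectures} ask for $|Q|\le(1-\alpha)n$ in sink-free digraphs and for $|N^-[Q]|\ge\alpha n$ in all digraphs, with $\alpha=1/2$. Ai, Liu and Peng obtained $\alpha=1/k$ when the kernel-perfect number is at most $k$, for $k\ge2$. For arbitrary digraphs the best known bound is $|N^-[Q]|=\Omega(n^{3/4})$, due to Wang and Chen.

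We show that only the vertices of large in-degree need a kernel-perfect partition. If those of in-degree above $\Delta$ have kernel-perfect number $k$, then both inequalities hold with $1/\alpha=k+\Delta^{1/3+o(1)}$. We also pass the exponent $3/4$ whenever the vertices of in-degree above $n^{1-a}$ have kernel-perfect number at most $n^{1/4-a/200}$, for a fixed $0<a\le1/30$. In particular, we do so for all digraphs of maximum in-degree $n^{1-\Omega(1)}$. We do not improve the exponent for all digraphs.
\end{abstract}

\section{Introduction}
Our terminology follows \cite{BG}. Digraphs are finite and loopless, opposite arcs are allowed, and logarithms are natural unless a base is shown. For a vertex set $S$, the set $N^-[S]$ consists of $S$ and all vertices with an arc into $S$, and $N^-(S)=N^-[S]\sm S$. The sets $N^+[S]$ and $N^+(S)$ are defined symmetrically, and $N^{++}[S]=N^+[N^+[S]]$. We say that $S$ \emph{absorbs} the vertices of $N^-[S]$. An independent set is a \emph{kernel} if it absorbs every vertex, and a \emph{quasi-kernel} if it meets $N^{++}[v]$ for every vertex $v$. Quasi-kernels always exist, by a theorem of Chv\'atal and Lov\'asz \cite{CL}. The two main problems about them are the following; see the survey \cite{survey}.

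\begin{conjecture}[P.L. Erd\H{o}s and Sz\'ekely, 1976]\label{small}
Every sink-free digraph on $n$ vertices has a quasi-kernel of size at most $n/2$.
\end{conjecture}

\begin{conjecture}[Spiro \cite{Sp1}]\label{large}
Every digraph on $n$ vertices has a quasi-kernel that absorbs at least $n/2$ vertices.
\end{conjecture}

Ai, Liu and Peng \cite{ALP} let the constant vary. We keep their labels for the following two statements about a digraph $D$ on $n$ vertices.
\begin{itemize}
\item[] I($\alpha$): If $D$ is sink-free, then some quasi-kernel $Q$ satisfies $|Q|\le(1-\alpha)n$.
\item[] III($\alpha$): Some quasi-kernel $Q$ satisfies $|N^-[Q]|\ge\alpha n$.
\end{itemize}
Ai, Gutin, Liu and Meng \cite{AGLM} proved that for $0<\alpha\le1/2$, I($\alpha$) holds on all digraphs if and only if III($\alpha$) does. Neither is known for any constant $\alpha$. Rutschmann \cite{Ru} found quasi-kernels absorbing $n^{2/3-o(1)}$ vertices, and Spiro \cite{Sp2} removed the $o(1)$. The current record belongs to Wang and Chen \cite{WC}: one can have $|N^-[Q]|=\Omega(n^{3/4})$ in every digraph, and $|Q|\le n-\Omega(n^{4/5})$ in every sink-free digraph. (These papers use the reverse orientation.)

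Constant values of $\alpha$ are available when the following parameter from \cite{ALP} is bounded. We also introduce a truncated form of it.

\begin{definition}
A vertex set is \emph{kernel-perfect} if each of its subsets induces a digraph with a kernel. The \emph{kernel-perfect number} $\kp(D)$ is the least number of kernel-perfect sets that partition $V(D)$. We write $\kp_\Delta(D)$ for the kernel-perfect number of the subdigraph induced by the vertices of in-degree greater than $\Delta$. It is $0$ if there are no such vertices.
\end{definition}

Extending a result of Kostochka, Luo and Shan \cite{KLS}, Ai, Liu and Peng proved I($\alpha$) and III($\alpha$) with $\alpha=1/\max(\kp(D),2)$. Our first result replaces $\kp$ by $\kp_\Delta$.

\begin{theorem}\label{main1}
There is an absolute constant $C$ such that for every digraph $D$ and every integer $\Delta\ge2$, both \textup{I($\alpha$)} and \textup{III($\alpha$)} hold on $D$ with
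\[\alpha=\frac1{\kp_\Delta(D)+C\Delta^{1/3}\log^8\Delta}.\]
\end{theorem}

For $\Delta$ near $n^{3/4}$ and above, Theorem~\ref{main1} no longer improves on \cite{WC}. A different argument handles that range.

\begin{theorem}\label{main2}
Let $0<a\le1/30$, and let $n$ be large in terms of $a$. Every digraph $D$ on at most $n$ vertices has a family of at most
\[\kp_{n^{1-a}}(D)+n^{1/4-a/200}\]
quasi-kernels that together absorb all of its vertices.
\end{theorem}

\begin{corollary}\label{cor}
Let $D$ have $n$ vertices and maximum in-degree at most $\Delta$, where $\Delta\ge2$.
\begin{enumerate}[(a)]
\item \textup{I($\alpha$)} and \textup{III($\alpha$)} hold on $D$ with $1/\alpha=O(\Delta^{1/3}\log^8\Delta)$.
\item If $\Delta\le n^{1-a}$, where $0<a\le1/30$ and $n$ is large in terms of $a$, then some quasi-kernel absorbs at least $n^{3/4+a/200}$ vertices.
\item If $D$ is sink-free, $\Delta\le n^{0.77}$ and $n$ is large, then some quasi-kernel has size at most $n-n^{0.8001}$.
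\end{enumerate}
\end{corollary}

\begin{remark}~
\begin{itemize}
\item Taking $\Delta=2$ in Theorem~\ref{main1} recovers the bound of \cite{ALP}, up to an additive constant in the denominator. For maximum in-degree $\Delta$, that bound guarantees $1/\alpha=\Delta+1$, which Corollary~\ref{cor}(a) lowers to $\Delta^{1/3+o(1)}$.
\item Theorem~\ref{main1} refines the counting method of \cite{WC}, in which every quasi-kernel comes from the Chv\'atal--Lov\'asz construction. Theorem~\ref{main2} adds a second construction, which applies when all second out-neighborhoods are large. When one of them is small, we instead force a new vertex into the final quasi-kernel.
\item Our results fall short of Conjectures~\ref{small} and~\ref{large}, and of a better exponent for all digraphs. They show that if $3/4$ were the true exponent, then in the extremal digraphs the vertices of in-degree $n^{1-o(1)}$ would have kernel-perfect number at least $n^{1/4-o(1)}$.
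\end{itemize}
\end{remark}

Two questions suggest themselves.

\begin{question}
Can the first term in Theorem~\ref{main2} be dropped? Our proof needs the in-degree bound only to control the cost of one deletion in each round.
\end{question}

\begin{question}
Do \textup{I($\alpha$)} and \textup{III($\alpha$)} hold with $1/\alpha=O(\kp(D)^{1-c})$ for some $c>0$?
\end{question}

\section{Deletion sequences}

A \emph{deletion sequence} from a digraph $F_0$ consists of digraphs $F_i=F_{i-1}-N^-[I_i]$ for $1\le i\le t$, where $I_i$ is an independent set of $F_{i-1}$. We say that step $i$ \emph{picks} $I_i$, and we call every $F_i$ a \emph{residual} of $F_0$. The first lemma is the argument of \cite{CL}, as used in \cite{Ru,Sp2,WC}.

\begin{lemma}\label{CL}
For every deletion sequence and every quasi-kernel $K_t$ of $F_t$, there is a quasi-kernel $K\supseteq K_t$ of $F_0$ such that, for all $1\le i\le t$:
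\begin{enumerate}[(a)]
\item $K\cap V(F_{i-1})$ is a quasi-kernel of $F_{i-1}$ that absorbs $I_i$;
\item every vertex of $K$ deleted at step $i$ lies in $I_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=t,\dots,1$, let $K_{i-1}=K_i\cup(I_i\sm N^-(K_i))$. No arc goes from $F_i$ to $I_i$, so $K_{i-1}$ is independent. It absorbs $I_i$, so every vertex deleted at step $i$ reaches it within two steps. Hence $K_{i-1}$ is a quasi-kernel of $F_{i-1}$, and $K=K_0$ works.
\end{proof}

Call a subset of a quasi-kernel a \emph{face}. Following \cite{Ru}, call a vertex \emph{eligible} if it lies in some quasi-kernel, and let $E(D)$ be the set of eligible vertices of $D$. By Lemma~\ref{CL}, a face of a residual of $D$ is a face of $D$. We use this constantly. For nonempty $D$, put
\[\ell(D)=|E(D)|,\qquad r(D)=\max_Q|N^-[Q]\cap E(D)|,\qquad x(D)=\ell(D)/r(D),\]
where $Q$ ranges over the quasi-kernels of $D$. Upper bounds on $x$ turn into covering results, as in \cite{Sp2,WC}.

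\begin{lemma}\label{iterate}
Let $G$ be a nonempty digraph whose closed in-neighborhoods have size at most $M$. Suppose that $x(F)\le X$ for every nonempty residual $F$ of $G$. Then for every $t\ge1$, some $t$ quasi-kernels of $G$ absorb all but at most $Me^{-t/X}|V(G)|$ vertices. They absorb all vertices if $t>X\log|V(G)|$.
\end{lemma}
\begin{proof}
Repeatedly pick a quasi-kernel of the current residual $F$ that attains $r(F)$. Each step multiplies the number of eligible vertices by at most $1-1/X$, so after $t$ steps at most $e^{-t/X}|V(G)|$ are left. By Lemma~\ref{CL}, every vertex of the last residual is absorbed by one of its eligible vertices. Finally, extend the picked sets to quasi-kernels of $G$.
\end{proof}

\begin{lemma}\label{heavy}
If $H\subseteq V(G)$ and $\kp(G[H])\le k$, then $G$ has a residual $G'$, disjoint from $H$, such that some $k$ quasi-kernels of $G$ together absorb $V(G)\sm V(G')$.
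\end{lemma}
\begin{proof}
It is shown in \cite{ALP} that every kernel-perfect set of a digraph is absorbed by some quasi-kernel. Split $H$ into $k$ kernel-perfect parts. At step $i$, pick a quasi-kernel of the current residual that absorbs what is left of the $i$th part. Then extend the picked sets to quasi-kernels of $G$.
\end{proof}

From now until Corollary~\ref{xbound}, fix a nonempty digraph $D$ and a number $M\ge2$ with $|N^-[v]|\le M$ for all $v$. Write $E,\ell,r,x$ for the parameters of $D$, and put
\[L=1000\lceil\log M\rceil.\]
Residuals are residuals of $D$. The \emph{cost} of a deletion sequence is the number of vertices of $E$ that it deletes. Picking a face, or a single vertex of $E$, costs at most $r$. Note that $r\ge\ell/M$. Indeed, we can pick at least $\ell/M$ vertices of $E$ one at a time, and one quasi-kernel absorbs them all.

\begin{lemma}\label{smallQK}
From any residual, $t$ steps that pick faces lead to a residual whose quasi-kernels all have size at most $r/t$.
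\end{lemma}
\begin{proof}
Pick a largest quasi-kernel $t$ times. The picked sets are disjoint subsets of $E$, and one quasi-kernel of $D$ absorbs them all, so their sizes sum to at most $r$. The largest size of a quasi-kernel never increases along a deletion sequence.
\end{proof}

The next lemma is a version of \cite[Lemma~3.1(ii)]{WC} whose error terms do not depend on the number of vertices. The encoding is due to Wang and Chen.

\begin{lemma}\label{count}
Let $t,h$ be positive integers with $h\ge\max(\ell/M^2,\,Lr/t^2)$. Let $F_0$ be a residual whose quasi-kernels have size at most $r/t$. Consider the deletion sequences from $F_0$ that pick sets $T_1,\dots,T_t$, where $T_i$ is a face of $F_{i-1}$, $|T_i|\le h$, and
\[|N^-[v]\cap E\cap V(F_{i-1})|\ge L^2r/h\quad\text{for all }v\in T_i.\]
There are at most $\bigl(21(1+\frac r{th})\bigr)^{th}$ such sequences.
\end{lemma}
\begin{proof}
For real $y>0$, a set of size $N$ has at most $(e(1+N/y))^y$ subsets of size at most $y$. Since $e(1+LM^2)\le e^L$, it follows that
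\begin{equation}\label{subsets}
\text{if $y\ge\ell/M^2$, then $E$ has at most $e^y$ subsets of size at most $y/L$.}
\end{equation}
Put $u=th$. We record a sequence by three pieces of data.

The first is a quasi-kernel $K$ of $F_0$ that absorbs $P=T_1\cup\dots\cup T_t$. As $|K|\le r/t\le u/L$, there are at most $e^u$ choices by \eqref{subsets}.

The second is $P$ itself. It is a subset of $N^-[K]\cap E$, which has size at most $r$. So there are at most $(e(1+r/u))^u$ choices.

The third is, for each $i$, a subset $S_i$ of $B_i=N^-[T_i]\cap E\cap V(F_{i-1})$ that has size at most $h/L$ and meets $N^-[v]$ for every $v\in T_i$. To see that $S_i$ exists, recall that $|B_i|\le r$. Keep each vertex of $B_i$ independently with probability $\min(1,h/(2Lr))$, and then add every $v\in T_i$ for which $N^-[v]$ was missed. The expected size is at most $h/(2L)+he^{-L/2}\le h/L$. By \eqref{subsets}, there are at most $e^u$ choices for $(S_1,\dots,S_t)$.

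If $v\in T_i$, then $N^-[v]$ meets $S_i$. It misses $S_j$ for every $j>i$, because $S_j$ survives step $i$. So the data determine the index of every vertex of $P$, and hence the sequence. As $e^3<21$, we are done.
\end{proof}

\section{Digraphs with bounded in-degree}

Here we prove Theorem~\ref{main1}. The key is that vertices of small in-degree are cheap to delete. A statement of this kind appears in \cite[Lemma~4.2]{WC}, with $s^{3/7}$ in place of $s^{1/3}$, a further error term, and a logarithm of $|W|$. We reach the exponent $1/3$ by applying the lemma inductively to the vertices that are unsuitable for Lemma~\ref{count}. The count of independent tuples follows \cite[Lemma~3.2]{WC}.

\begin{lemma}\label{clean}
Let $s\ge1$, let $F$ be a residual, and let $W\subseteq E\cap V(F)$ satisfy $|N_F^-[v]\cap E|\le s$ for all $v\in W$. Then some deletion sequence from $F$ deletes all of $W$ at cost at most $L^7rs^{1/3}$.
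\end{lemma}
\begin{proof}
We use induction on $\lfloor s\rfloor$, and may assume that $s\le\min(r,M)$. Put $g=L^6s^{1/3}$. It suffices to show that a quarter of any such nonempty $W$ can be deleted at cost at most $10rg$. Indeed, $\ell s/r\le M^2$, so at most $L/100$ repetitions leave at most $r/s$ vertices of $W$. These can be deleted by single picks at total cost at most $r$, and the overall cost is at most $Lrg$.

So let $w=|W|$, and suppose that
\begin{equation}\label{stuck}
\text{every sequence from $F$ of cost at most $10rg$ leaves more than $3w/4$ vertices of $W$.}
\end{equation}
Put $d=ws/(rg)$. For as long as possible, pick either a face that absorbs at least $w/g$ remaining vertices of $W$, or a remaining vertex of $W$ that absorbs at least $d$ of them. Each step costs at most $rg/w$ per deleted vertex of $W$, so this costs at most $rg$ in total. Once no such step is available, none is available in any later residual. In particular $d>1$, since a vertex absorbs itself.

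Next apply Lemma~\ref{smallQK} with $t=\lceil g\rceil$, at cost at most $2rg$, and call the resulting residual $F_0$. Put
\[h=\Bigl\lfloor\frac{rg}{36s}\Bigr\rfloor\ge\frac{rg}{40s},\qquad s_0=\frac{L^2r}h\le\frac s{L^3}.\]
We have $h\ge r/M\ge\ell/M^2$, and $h\ge Lr/t^2$ because $g^3=L^{18}s$. So Lemma~\ref{count} applies to $F_0$.

Let $H$ be obtained from $F_0$ by picking fewer than $t$ faces. We claim that $H$ has at least $(g/4)^h$ faces that are admissible as the next step in Lemma~\ref{count}. By induction, the set of vertices $v\in E\cap V(H)$ with $|N_H^-[v]\cap E|<s_0$ can be deleted at cost at most $L^7rs_0^{1/3}\le rg$. (This set is empty if $s_0\le1$.) Let $G$ be the residual of $H$ so obtained. Every face of $G$ with at most $h$ vertices is admissible in $H$.

The cost from $F$ to $G$ is at most $6rg$, so $|W\cap V(G)|>3w/4$ by \eqref{stuck}. The set $W\cap V(G)$ spans fewer than $wd$ arcs, so at least $w/2$ of its vertices are incident with fewer than $8d$ of these arcs. Since $9dh\le w/4$, a greedy choice among these vertices gives at least $(w/4)^h$ ordered independent $h$-tuples. By Lemma~\ref{CL}, each tuple is absorbed by a face of $G$ with at most $h$ vertices. One face absorbs at most $(w/g)^h$ tuples, and the claim follows.

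There are thus at least $(g/4)^{th}$ admissible sequences. Lemma~\ref{count} gives
\[\frac g4\le21\Bigl(1+\frac r{th}\Bigr)\le21\Bigl(1+\frac{40s}{g^2}\Bigr)\le21+\frac g{100},\]
which is false, since $g\ge L^6$.
\end{proof}

\begin{corollary}\label{xbound}
We have $x\le L^7\min(M,r)^{1/3}$, and hence also $x\le L^6\ell^{1/4}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{clean} with $F=D$, $W=E$ and $s=\min(M,r)$. The cost of deleting $E$ is $\ell=rx$. For the second bound, note that $x^4\le L^{21}rx=L^{21}\ell$.
\end{proof}

To pass to small quasi-kernels we use the exchange argument of Spiro \cite[Lemma~3.4]{Sp2}, which builds on \cite{ALP}. We allow a few exceptional vertices.

\begin{lemma}\label{exchange}
Let $Q$ be a minimum quasi-kernel of a sink-free digraph $D$ on $n$ vertices, and let $Z=V(D)\sm N^-[Q]$. Suppose that $t$ quasi-kernels of $D[Z]$ absorb all of $Z$, apart from some vertices whose in-degrees in $D$ sum to at most $|Z|$. Then $n\le(t+2)(n-|Q|)$.
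\end{lemma}
\begin{proof}
Let $N=N^-(Q)$. Choose $Q_1\subseteq Q$ with $N^-(Q_1)=N$ and $|Q_1|\le|N|$, and let $Q_2=Q\sm Q_1$. A vertex $v\in Q_2$ has no out-neighbor in $N$, as otherwise $Q\sm\{v\}$ would be a quasi-kernel. So it has an out-neighbor in $Z$.

For a quasi-kernel $R$ of $D[Z]$, let $C_R$ be the set of vertices of $Q_2$ that reach $R$ within two steps. The set $R\cup(Q_2\sm C_R)\cup(Q_1\sm N^-(R))$ is independent and absorbs $Q_1$. It is therefore a quasi-kernel of $D$, and minimality gives $|C_R|\le|R|\le|Z|$. The sets $C_R$ of the $t$ given quasi-kernels cover all but at most $|Z|$ vertices of $Q_2$. Hence $|Q_2|\le(t+1)|Z|$, and
\[n=|Q_1|+|Q_2|+|N|+|Z|\le2|N|+(t+2)|Z|\le(t+2)(n-|Q|).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $H$ be the set of vertices of in-degree greater than $\Delta$, and put $k=\kp_\Delta(D)$. Let $M=\Delta+1$, $L=1000\lceil\log M\rceil$ and
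\[t=\lceil L^7M^{1/3}\log(2M^2)\rceil=O(\Delta^{1/3}\log^8\Delta).\]
Let $G$ be any induced subdigraph of $D$. Lemma~\ref{heavy} gives a residual $G'$ of $G$ that avoids $H$, and $k$ quasi-kernels of $G$ that absorb $V(G)\sm V(G')$. By Corollary~\ref{xbound} and Lemma~\ref{iterate}, $t$ further quasi-kernels of $G$ absorb all but at most $|V(G')|/(2M)$ vertices of $G'$.

For III, take $G=D$, and let $\mu$ be the largest number of vertices absorbed by a quasi-kernel. Then $n-|V(G')|\le k\mu$ and $|V(G')|\le2t\mu$, so $\mu\ge n/(k+2t)$.

For I, take $G=D[Z]$, with $Q$ and $Z$ as in Lemma~\ref{exchange}. The unabsorbed vertices lie outside $H$, so their in-degrees in $D$ sum to at most $\Delta|Z|/(2M)\le|Z|$. Thus $n-|Q|\ge n/(k+t+2)\ge n/(k+2t)$.
\end{proof}

\section{Digraphs with in-degree at most \texorpdfstring{$n^{1-a}$}{n\^{}(1-a)}}

We begin with the second construction of quasi-kernels. Its proof uses the potential function of Erd\H{o}s and Selfridge \cite{ES}, in the biased form of Beck \cite{Be}.

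\begin{lemma}\label{finish}
Let $F$ be a digraph on at most $n$ vertices. Let $P\subseteq V(F)$, and suppose that every vertex of $P$ is adjacent to at most $d-1$ vertices of $P$. If $|N^{++}[z]\cap P|>3d\log_2n$ for every $z\in V(F)$, then $F$ has a quasi-kernel that absorbs at least $(|P|-3d)/4$ vertices of $P$.
\end{lemma}
\begin{proof}
We grow an independent set $Q$ from a set $A$ of available vertices, starting with $A=P$. Whenever a vertex joins $Q$, we remove it and all its neighbors from $A$. Give $z$ the weight $2^{-|N^{++}[z]\cap A|/(3d)}$ if $Q$ misses $N^{++}[z]$, and weight $0$ otherwise. The total weight is initially less than $1$. The \emph{danger} of $u\in A$ is the total weight of the vertices $z$ with $u\in N^{++}[z]$.We proceed in turns until $A$ is empty. A turn first adds a vertex $v$ of maximum danger to $Q$. It then adds vertices one at a time, each with in-degree at least its out-degree in the current $F[A]$. It stops when this second part has removed at least $d$ vertices, or when $A$ is empty. So a turn removes at most $3d$ vertices.

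Measure dangers at the start of the turn. The weights that count towards the danger of $v$ vanish. Since $2^{i/(3d)}\le1+i/(3d)$ for $0\le i\le3d$, the other weights grow in total by at most $1/(3d)$ times the sum of the dangers of the removed vertices. This is at most the danger of $v$, so the total weight never increases. At the end, any $z$ with $Q\cap N^{++}[z]=\emptyset$ would have weight $1$. Hence $Q$ is a quasi-kernel.

In every turn but the last, the second part accounts for at least half of the removed vertices, and $Q$ absorbs at least half of those. This gives the bound.
\end{proof}

Theorem~\ref{main2} reduces to the following statement.

\begin{proposition}\label{key}
Let $0<a\le1/30$ and $\delta=a/190$, and let $n$ be large in terms of $a$. Every nonempty digraph $D$ with at most $n$ vertices and maximum in-degree at most $n^{1-a}$ satisfies $x(D)\le n^{1/4-\delta}$.
\end{proposition}

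Here is the plan. If $x$ is large, then Lemma~\ref{finish} must fail in every residual of small cost, so some vertex $z$ has a small second out-neighborhood. We can then pick $z$ and delete its out-neighbors cheaply. This forces one of the vertices just picked into the final quasi-kernel. We repeat this until the forced vertices absorb more than $r$ eligible vertices. The difficulty is that their in-neighborhoods may overlap. We deal with it by a recursion in which the set of vertices that could cause an overlap shrinks by a power of $n$ at each depth.

\begin{proof}[Proof of Proposition~\ref{key}]
Use the notation of Section~2 with $M=n$, and suppose that $x>n^{1/4-\delta}$. By Corollary~\ref{xbound} and $rx=\ell\le n$,
\begin{equation}\label{sizes}
x^3/L^{21}\le r\le n^{4\delta}x^3,\qquad r\le n^{3/4+\delta},\qquad \ell\ge n^{1-4\delta-o(1)}.
\end{equation}
Put
\[\rho=\lceil n^{5\delta}\rceil,\qquad b=L^9r^{1/4},\qquad \sigma=L\rho^{33}b/x,\qquad t=\lfloor x/L\rfloor.\]
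Since $\delta\le1/5700$, we have $\sigma\le n^{-1/16+167\delta}<n^{-1/32}$. For $0\le j\le32$, let
\[\gamma_j=\frac{2r}{\rho^j},\qquad g_j=\frac x{L^2\rho^j},\qquad h_j=\Bigl\lceil\frac{Lr}{tg_j}\Bigr\rceil.\]
For large $n$ we have $L\le g_j\le t$, and
\begin{equation}\label{params}
\frac{Lr}{t^2}\le h_j\le\frac{4L^4\rho^jr}{x^2},\qquad 21\Bigl(1+\frac r{th_j}\Bigr)<g_j,\qquad \frac{L^2r}{h_j}\le x^2.
\end{equation}
We construct one deletion sequence from $D$, of total cost $o(\ell)$. Throughout, $F$ denotes the current residual.

\paragraph{Preparation.}
Let $Y$ be the set of vertices of $E\cap V(F)$ with at least $L^2r$ out-neighbors in $E\cap V(F)$. This set only shrinks as the sequence goes on. While it is nonempty, averaging gives a vertex of $E\cap V(F)$ that absorbs at least an $L^2/x$ fraction of it, and we pick that vertex. This empties $Y$ within $x/L$ steps, at cost at most $\ell/L$.

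Next, for $j=0,\dots,31$ in turn, we pass to a residual with fewer than $g_j^{h_j}$ faces of size at most $h_j$. To do so, apply Lemma~\ref{smallQK} to get a residual $F_0$. Let $H$ be any residual obtained from $F_0$ by picking fewer than $t$ faces. By Lemma~\ref{clean} and \eqref{params}, at cost at most $L^7rx^{2/3}$ we can pass from $H$ to a residual $G(H)$ that contains no $v\in E$ with $|N_H^-[v]\cap E|<L^2r/h_j$. Every face of $G(H)$ of size at most $h_j$ is then an admissible step from $H$ in Lemma~\ref{count}. If every $G(H)$ had at least $g_j^{h_j}$ such faces, there would be at least $g_j^{th_j}$ admissible sequences, contrary to Lemma~\ref{count} and \eqref{params}. So we move to a $G(H)$ with fewer, at cost at most $2tr+L^7rx^{2/3}=o(\ell)$.

The number of faces of size at most $h_j$ never increases. Hence the residual $D_0$ at the end of the preparation has this property for all $j\le31$.

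\paragraph{Rounds.}
Suppose that $F$ is a residual of $D_0$ with $|E\cap V(F)|\ge\ell/2$. Consider Lemma~\ref{finish} with $P=E\cap V(F)$ and $d=2L^2r$. Its adjacency hypothesis holds because $Y$ is empty. Its conclusion would give a face absorbing more than $r$ vertices of $E$. So there is $z\in V(F)$ with
\[|N_F^{++}[z]\cap E|\le L^3r.\]
A \emph{round} picks $z$, and then deletes the rest of $N_F^+[z]$ by picking faces, as follows.

Let $F'$ be the residual reached so far, and suppose that $T=N_F^+[z]\cap V(F')$ is nonempty. Only for the purpose of finding a face, pick vertices outside $N^+[T]$ one at a time until none is left. This deletes no vertex of $T$. So we obtain a residual $F''$ of $F'$ with $T\subseteq V(F'')\subseteq N_F^{++}[z]$, and $F''$ has at most $L^3r$ eligible vertices. By Corollary~\ref{xbound} and Lemma~\ref{iterate}, at most $L^8r^{1/4}$ quasi-kernels of $F''$ absorb all of $V(F'')$. One of them absorbs at least a $1/(L^8r^{1/4})$ fraction of $T$. It is a face of $F'$, and we pick it in $F'$. Repeating this, the round ends after at most $b$ steps in all.

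Call the vertices of $E$ picked in a round its \emph{candidates}. The candidates of one round absorb at most $br$ vertices of $E$, and the round costs at most $br+n^{1-a}+1$. Let $K$ be the quasi-kernel of $D$ that Lemma~\ref{CL} will give for the completed sequence. By part (a) of that lemma, $K$ contains a vertex of $N_F^+[z]$. This vertex is deleted during the round, so by part (b) it is picked during the round. Hence
\begin{equation}\label{forced}
\text{$K$ contains a candidate of every round.}
\end{equation}

\paragraph{Sweeps.}
For $0\le j\le31$, a \emph{$j$-sweep} deletes a given set $W\subseteq E\cap V(F)$. Let $W'$ be the part of $W$ that remains. If some face of the current residual absorbs at least $|W'|/g_j$ vertices of $W'$, we pick it. This happens at most $Lg_j$ times in one sweep. Otherwise we pick a single vertex of $W'$, and call this a \emph{slow pick}. We claim that the slow picks can be chosen so that all $j$-sweeps together make fewer than $h_j$ of them.

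Maintain a family $\mathcal F_j$, which initially consists of all faces of $D_0$ of size at most $h_j$. Before a slow pick in a residual $F$, discard every $\Phi\in\mathcal F_j$ for which $\Phi\cap V(F)$ is not a face of $F$. By averaging, some $y\in W'$ is absorbed by $\Phi\cap V(F)$ for at most a $1/g_j$ fraction of the remaining members $\Phi$. Pick $y$, and keep only those members. Initially $|\mathcal F_j|<g_j^{h_j}$, so $h_j$ slow picks would empty the family.

On the other hand, apply Lemma~\ref{CL} to the sequence from $D_0$ up to the last of these picks. For each of them, choose a vertex of the resulting quasi-kernel that absorbs it and is present when it is picked. The chosen vertices form a member of $\mathcal F_j$ that is never discarded. This proves the claim.

\paragraph{Phases.}
At any moment, let $B$ be the set of vertices of $E$ absorbed in $D$ by the candidates so far. All of $B$ has already been deleted. For $0\le j\le32$ and $C\subseteq E$ with $|C|\le n\sigma^j$, we define a \emph{$(j,C)$-phase}. It contains $\rho^{32-j}$ rounds and has the following property.
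\begin{quote}
$(*)$\quad Let $K^*$ be the set of candidates of the phase that lie in $K$, and let $B_0$ be the value of $B$ when the phase begins. Then either $K^*\not\subseteq C$, or $K^*$ absorbs at least $\gamma_j$ vertices of $E\sm B_0$.
\end{quote}
If $j=32$, then $|C|<1$. The phase is a single round, and $(*)$ follows from \eqref{forced}.

Now let $j<32$. Let $C_0$ be the set of $y\in C$ that absorb fewer than $\gamma_j$ vertices of $E\sm B_0$. Let $X$ be the set of vertices of $E\sm B_0$ that are absorbed by more than $2L|C|/x$ vertices of $C_0$. Double counting gives
\[|X|\le\frac{\gamma_jx}{2L}=\frac\ell{L\rho^j}.\]
Put $U=E\sm(B_0\cup X)$. The phase begins with a $j$-sweep of the remaining vertices of $C_0$ that absorb fewer than $2\gamma_{j+1}$ vertices of $U$. Then, for $i=1,\dots,\rho$, it runs a $(j+1,C_i)$-phase. Here $B_i$ is the value of $B$ when this subphase begins, and $C_i$ is the set of vertices of $C_0$ that are then still present and absorb fewer than $\gamma_{j+1}$ vertices of $E\sm B_i$.

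We check that $C_i$ is small enough. Every $y\in C_i$ survived the sweep, so it absorbs more than $\gamma_{j+1}$ vertices of $U\cap B_i$. Also $|U\cap B_i|\le|B_i\sm B_0|\le\rho^{32-j}br$. By the definition of $X$,
\[|C_i|\le\frac{\rho^{32-j}br}{\gamma_{j+1}}\cdot\frac{2L|C|}x=\sigma|C|\le n\sigma^{j+1}.\]

To verify $(*)$, suppose that $K^*\subseteq C$. If $K^*$ meets $C\sm C_0$, we are done, so assume that $K^*\subseteq C_0$. Consider the $i$th subphase. If one of its candidates in $K$ lies outside $C_i$, then that vertex absorbs at least $\gamma_{j+1}$ vertices of $E\sm B_i$. Otherwise, by $(*)$ for the subphase, its candidates in $K$ together absorb that many. In both cases the absorbed vertices join $B$ during the $i$th subphase, so different subphases contribute disjoint sets. Thus $K^*$ absorbs at least $\rho\gamma_{j+1}=\gamma_j$ vertices of $E\sm B_0$, as required.

\paragraph{Total cost.}
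After the preparation, we run one $(0,E)$-phase. It contains $\rho^j$ phases of depth $j$. For a fixed $j\le31$, the faces picked in $j$-sweeps cost at most $\rho^jLg_jr=\ell/L$. The sets $X$ at depth $j$ have total size at most $\ell/L$. A slow pick deletes fewer than $2\gamma_{j+1}$ vertices of $E$ outside the set $X$ of its phase. By \eqref{sizes} and \eqref{params}, the number of these vertices over all $j$-sweeps is at most
\[2\gamma_{j+1}h_j\le\frac{16L^4r^2}{\rho x^2}=\frac{16L^4}\rho\cdot\frac r{x^3}\cdot\ell\le16L^4n^{-\delta}\ell.\]
Finally, the rounds cost at most
\[\rho^{32}(br+n^{1-a}+1)\le\sigma\ell+n^{1-30\delta+o(1)},\]
which is $o(\ell)$ by \eqref{sizes}. So the total cost is $o(\ell)$. These estimates hold for every initial segment of the sequence. Therefore $|E\cap V(F)|\ge\ell/2$ whenever a round is due, and the construction can be completed.

All candidates lie in $E$. So $(*)$ for the $(0,E)$-phase says that $K$ absorbs at least $\gamma_0=2r$ vertices of $E$. This contradicts the definition of $r$.
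\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{heavy}, some $\kp_{n^{1-a}}(D)$ quasi-kernels absorb everything outside a residual $D'$ of maximum in-degree at most $n^{1-a}$. Proposition~\ref{key} applies, with the same $n$, to every nonempty residual of $D'$. By Lemma~\ref{iterate}, at most $n^{1/4-a/190}\log n+1\le n^{1/4-a/200}$ quasi-kernels of $D'$ absorb $V(D')$. They extend to quasi-kernels of $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) are Theorems~\ref{main1} and~\ref{main2} with the kernel-perfect term equal to $0$. For (c), take $Q$ and $Z$ as in Lemma~\ref{exchange}, put $N=\lceil n^{0.8001}\rceil$, and suppose that $n-|Q|\le N$. Then $D[Z]$ has at most $N$ vertices and maximum in-degree at most $n^{0.77}\le N^{29/30}$. By Theorem~\ref{main2} with $a=1/30$, at most $N^{1/4-1/6000}$ quasi-kernels of $D[Z]$ absorb $Z$. Lemma~\ref{exchange} now gives $n\le(N^{1/4-1/6000}+2)N$. This is false for large $n$, since $0.8001\,(5/4-1/6000)<1$.
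\end{proof}

\end{document}
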